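\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{On trees with a balanced centroid and their $U$-polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley asked whether every tree is determined by its chromatic symmetric function, or equivalently by its $U$-polynomial. We answer this for a class of trees whose branches may have any shape. Suppose that the largest branches at the centroid of an $n$-vertex tree have $m$ vertices, and that there are $d$ of them. We prove that the tree is determined if $n\geq(d+2)m$. In particular, it is determined if its largest branch is unique and has at most $n/3$ vertices. The theorem also holds for vertex-weighted trees, and for these $n/3$ cannot be replaced by $n/3+1$. We give two further criteria for trees whose largest branches are tied. Finally, we show that every tree is determined by its $U$-polynomial together with that of any one of its leaf-deleted subtrees. The general question remains open.
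\end{abstract}

\maketitle

\section{Introduction}
This paper answers Stanley's question on the chromatic symmetric function for all trees whose centroid splits them evenly enough, whatever the shape of the resulting pieces.

Stanley \cite{S} associated with every graph $G$ the chromatic symmetric function $X_G$. Noble and Welsh \cite{NW} introduced the $U$-polynomial, and its version for vertex-weighted graphs, the $W$-polynomial. None of these is a complete invariant of graphs. For trees, the following problem from \cite{S} has been open for thirty years.
\begin{question}[Stanley's question]
Is every tree determined up to isomorphism by its chromatic symmetric function?
\end{question}
On trees, $X_G$ and the $U$-polynomial carry the same information \cite[Theorem 6.1]{NW}, and we work with the latter.

The answer is known to be positive for trees with at most $29$ vertices \cite{HJ}, spiders \cite{MMW}, caterpillars \cite{AZ,LS}, trees with two vertices of degree at least three \cite{WYZ}, trees of diameter at most five \cite{GOT}, and certain proper trees with few repeated leaf counts \cite{Z}. Orellana and Tomba \cite{OT} recently reduced the question to proper trees. Two other lines of work are closer to ours. First, rooted versions of these invariants do distinguish rooted trees \cite{AMZ2,LW}, by a factorization argument that goes back to Gordon and McMahon \cite{GM}. Second, the centroid has been used as a substitute for a root. Orellana and Scott \cite{OS} use it to reconstruct a tree from labeled data on pairs of edges. Loebl and Sereni \cite{LS} use it for families of weighted trees in which, among other conditions, a piece cut off by an edge is determined by its multiset of weights.

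Our main result needs no assumption on the pieces other than their sizes. The $U$-polynomial reveals the upper coefficients of the rooted $U$-polynomial at the centroid, and the difficulty is to recover the lower ones. We do this by expanding in the variable attached to the largest branch size and comparing two consecutive coefficients. The argument applies to weighted trees, where it is sharp.

It leaves out the balanced trees in which nearly all vertices lie in branches of a single size. These are the trees that Aliste-Prieto, de Mier and Zamora \cite{AMZ1} used to show that no bounded truncation $U_k$ of the $U$-polynomial distinguishes trees. Their construction rests on the \emph{Prouhet-Tarry-Escott problem} (PTE problem), which asks for two different multisets of $d$ numbers with the same power sums up to some degree $k$. Necessarily $k\leq d-1$, and a solution with $k=d-1$ is called \emph{ideal}; see \cite{B}. We use this connection in the opposite direction. In two situations, we show that a counterexample to Stanley's question would produce a configuration of PTE type that cannot exist.

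We do not settle Stanley's question in full. Corollary~\ref{cor:counter} describes the trees that remain, and for all trees we prove that one additional $U$-polynomial is enough.

Section~\ref{sec:back} contains the definitions and the statements. The main theorem is proved in Section~\ref{sec:main}, tied branches are treated in Section~\ref{sec:ties}, and the result on two $U$-polynomials is proved in Section~\ref{sec:two}.

\section{Background and Results}\label{sec:back}
A \emph{weighted tree} is a tree $T=(V,E)$ with a positive integer weight on each vertex. We write $|S|$ for the total weight of a subtree $S$. For $A\subseteq E$, let $\lambda(A)$ be the partition formed by the weights of the components of $(V,A)$, and put $\mathbf x_\lambda=x_{\lambda_1}x_{\lambda_2}\cdots$ for commuting indeterminates $x_1,x_2,\ldots$. The \emph{$W$-polynomial} of $T$ is
\[
W(T)=\sum_{A\subseteq E}\mathbf x_{\lambda(A)}.
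\]
An ordinary tree is regarded as a weighted tree with all weights equal to $1$, and then $W(T)$ is its \emph{$U$-polynomial} $U(T)$. We say that $T$ is \emph{determined} by $W$ (respectively, by $U$) if every weighted tree (respectively, every tree) with the same polynomial is isomorphic to $T$. Thus $T$ is always compared with all trees, and not only with those in its own class.

Let $n=|T|$. As in \cite{OS,AMZ1}, the \emph{label} of an edge $e$ is the weight of the lighter component of $T-e$. For $k\leq n/2$, the number of edges with label $k$ is the coefficient of $x_kx_{n-k}$ in $W(T)$. Throughout the paper, $m$ denotes the largest label and $d$ the number of edges that have it. So $n$, $m$ and $d$ can be read from $W(T)$.

Suppose that $m<n/2$, which is automatic if $d\geq2$. Direct every edge towards its heavier side. No vertex has two outgoing edges, so all edges point towards a single vertex $c$, the \emph{centroid}. The \emph{branches} of $T$ are the components of $T-c$, each rooted at its neighbor of $c$. The label of an edge is the weight of the side that does not contain $c$. Hence every branch has weight at most $m$, and exactly $d$ branches have weight $m$. We call these the \emph{largest branches}.

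Our main result, proved in Section~\ref{sec:main}, is the following.
\begin{theorem}\label{thm:main}
Let $T$ be a weighted tree of total weight $n$ whose largest label $m$ occurs $d$ times. If $n\geq(d+2)m$, then $T$ is determined by its $W$-polynomial.
\end{theorem}

The case $d=1$ can be stated without labels.
\begin{corollary}\label{cor:third}
Let $T$ be a tree with $n$ vertices. Suppose that, for some vertex $c$, one component of $T-c$ is larger than all the others and has at most $n/3$ vertices. Then $T$ is determined by its $U$-polynomial.
\end{corollary}

A tie can always be broken with one leaf. Indeed, if $T$ is any tree with $m\leq(n-2)/3$, then attaching a leaf to any vertex of a largest branch gives a tree to which Corollary~\ref{cor:third} applies.

For weighted trees, the constant $1/3$ is optimal. The next examples are instances of the equalities between ribbon Schur functions in \cite{BTW}; see also \cite{ACSZ}. The case $b=2$ appears in \cite{LS}.
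\begin{proposition}\label{prop:sharp}
For every $b\geq2$, the weighted paths with weights
\[
(1,\,b,\,1,\,b+1,\,b)\qquad\text{and}\qquad(1,\,b+1,\,b,\,1,\,b)
\]
are not isomorphic and have the same $W$-polynomial. For both, $d=1$ and $m=n/3+1$.
\end{proposition}
Consequently, any argument that goes substantially beyond $n/3$ must use the fact that all weights are $1$.

We next consider ties. The following theorem is proved in Section~\ref{sec:ties}.
\begin{theorem}\label{thm:ties}
Let $T$ be a tree with $d\geq3$. Then $T$ is determined by its $U$-polynomial in each of the following cases.
\begin{enumerate}[(a)]
\item Three of the largest branches are isomorphic as rooted trees.
\item No edge has label $m-1$ or $m-2$, and the largest branches do not all contain the same number of leaves of $T$.
\end{enumerate}
\end{theorem}
Part (a) holds for weighted trees as well. It covers, for instance, every tree with an automorphism that moves a largest branch in a cycle of length at least three.

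The two parts together apply to a general form of the construction in \cite{AMZ1}. Let $A$ and $B$ be rooted trees with the same number $k$ of vertices and different numbers of childless vertices, so that $k\geq3$. Join a vertex $c$ to vertices $v_1,\ldots,v_d$, and join each $v_i$ to the roots of $p_i$ copies of $A$ and $\alpha-p_i$ copies of $B$. The largest label is $m=k\alpha+1$, and all smaller labels are at most $k$, which is at most $m-3$ when $\alpha\geq2$. If the $p_i$ are all equal, then (a) applies, and otherwise (b) does.
\begin{corollary}\label{cor:PTE}
For all such $A$ and $B$, all $d\geq3$, $\alpha\geq2$ and $0\leq p_i\leq\alpha$, the resulting tree is determined by its $U$-polynomial.
\end{corollary}
When $A$ and $B$ are the two rooted trees with three vertices, these are PTE-trees in the sense of \cite{AMZ1}, where this case was proved. By the main theorem of \cite{AMZ1}, no fixed truncation $U_k$ distinguishes the trees in Corollary~\ref{cor:PTE}.

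Theorems~\ref{thm:main} and \ref{thm:ties} restrict where a counterexample can lie.
\begin{corollary}\label{cor:counter}
Let $T$ be a tree with $n$ vertices that is not determined by its $U$-polynomial. Then one of the following holds.
\begin{enumerate}[(i)]
\item Some edge splits $T$ into two parts, each with more than $n/3$ vertices.
\item There are at least two largest branches, no three of them are isomorphic, and fewer than $2m$ vertices lie outside them.
\end{enumerate}
\end{corollary}

Our last result holds for all trees and is proved in Section~\ref{sec:two}. For rooted trees $S$ and $A$, let $S\odot A$ be the tree obtained by identifying their roots.
\begin{theorem}\label{thm:two}
Let $A$ and $B$ be non-isomorphic rooted trees. If two rooted trees $S$ and $S'$ satisfy
\[
U(S\odot A)=U(S'\odot A)\qquad\text{and}\qquad U(S\odot B)=U(S'\odot B),
\]
then they are isomorphic as rooted trees.
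\end{theorem}
Taking for $A$ a single vertex and for $B$ a single edge, we obtain the following.
\begin{corollary}\label{cor:leaf}
Let $\ell$ and $\ell'$ be leaves of trees $T$ and $T'$. If $U(T)=U(T')$ and $U(T-\ell)=U(T'-\ell')$, then some isomorphism from $T$ to $T'$ maps $\ell$ to $\ell'$.
\end{corollary}
In particular, if two non-isomorphic trees had the same $U$-polynomial, then adding one leaf to each, anywhere, would produce two different $U$-polynomials. The same is true of deleting one leaf from each.

\section{Trees with $n\geq(d+2)m$ are determined by the $W$-polynomial}\label{sec:main}

In this section we prove Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}. We use the rooted $U$-polynomial of \cite{AMZ2}, which is closely related to the pointed chromatic symmetric function of Pawlowski \cite{P}. Let $z$ be a new indeterminate. The words \emph{degree} and \emph{monic} refer to $z$ unless we say otherwise, and $[z^j]f$ is the coefficient of $z^j$ in $f$.

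For a rooted weighted tree $B$, put
\[
R_B=\sum_{A\subseteq E(B)}z^{\rho(A)}\,\mathbf x_{\lambda^-(A)},\qquad G_B=R_B+W(B),
\]
where $\rho(A)$ is the weight of the component that contains the root, and $\lambda^-(A)$ lists the weights of the other components. Then $R_B$ is divisible by $z$, and
\begin{equation}\label{eq:unroot}
W(B)=\sum_{j\geq1}x_j\,[z^j]R_B .
\end{equation}
The following lemma is in \cite{AMZ2} for ordinary trees. We include the proof because we need two variants of it later.

\begin{lemma}\label{lem:rooted}
Let $B$ be a rooted weighted tree whose root has weight $\omega$. Let $C_1,\ldots,C_k$ be the components left by deleting the root, each rooted at its neighbor of the root.
\begin{enumerate}[(i)]
\item We have $R_B=z^{\omega}G_{C_1}\cdots G_{C_k}$.
\item We have $G_B=x_{|B|}+g_B$, where $g_B$ is monic of degree $|B|$ and involves only $z$ and the $x_j$ with $j<|B|$.
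\item The polynomial $R_B$ determines $B$ up to rooted isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
The edge joining the root to $C_i$ is either in $A$ or not, which contributes $R_{C_i}$ or $W(C_i)$, respectively. This gives (i). The only edge set with a component of weight $|B|$ is $E(B)$, which gives (ii).

By (ii), each $G_{C_i}$ is irreducible, monic and different from $z$. By (i) and unique factorization, $R_B$ therefore determines $\omega$ and the multiset of the $G_{C_i}$. Each $G_{C_i}$ determines $R_{C_i}=G_{C_i}-G_{C_i}|_{z=0}$, so (iii) follows by induction on the weight.
\end{proof}

We now fix notation for this section and the next. Let $T$ and $T'$ be weighted trees with $W(T)=W(T')$. They share the parameters $n$, $m$ and $d$, and we assume that $m<n/2$. Root both trees at their centroids, and put $P=R_T$ and $P'=R_{T'}$. Let $B_1,\ldots,B_d$ and $B'_1,\ldots,B'_d$ be the largest branches, and write $g_i=g_{B_i}$ and $g'_i=g_{B'_i}$. By Lemma~\ref{lem:rooted},
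\begin{equation}\label{eq:P}
P=X\prod_{i=1}^d(x_m+g_i),\qquad P'=X'\prod_{i=1}^d(x_m+g'_i),
\end{equation}
where $X$ and $X'$ are monic of degree $n-dm$ and divisible by $z$. The polynomials $X$, $X'$, $g_i$ and $g'_i$ involve only $z$ and $x_1,\ldots,x_{m-1}$. Put
\[
D=P-P'=\sum_{j=0}^d D_j\,x_m^{\,j},
\]
where the $D_j$ do not involve $x_m$. By Lemma~\ref{lem:rooted}(iii), the trees $T$ and $T'$ are isomorphic if $D=0$.

\begin{lemma}\label{lem:half}
The polynomial $D$ is divisible by $z$ and has degree at most $m$. Moreover, $\deg D_d\leq m-1$.
\end{lemma}
\begin{proof}
Both $P$ and $P'$ are divisible by $z$. By \eqref{eq:unroot},
\begin{equation}\label{eq:zero}
\sum_{j\geq1}x_j\,[z^j]D=W(T)-W(T')=0 .
\end{equation}
The coefficients $[z^j]D$ involve only $x_1,\ldots,x_m$. So for $j>m$, the coefficient of $x_j$ in \eqref{eq:zero} is $[z^j]D$, which must vanish. Each remaining $[z^j]D$ has degree at most $d$ in $x_m$. Hence the coefficient of $x_m^{d+1}$ in \eqref{eq:zero} is $[z^m]D_d$, which must vanish too.
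\end{proof}

The next lemma turns approximate equalities into an exact one.
\begin{lemma}\label{lem:cancel}
Let $Y,Y',H,H'$ be polynomials in $z$ over an integral domain. Suppose that $Y$ and $Y'$ are divisible by $z$, that $\deg H=m$, and that
\[
\deg(YH-Y'H')\leq m\qquad\text{and}\qquad \deg Y'>m+\deg(Y-Y').
\]
Then $Y=Y'$.
\end{lemma}
\begin{proof}
Suppose that $Y\neq Y'$, so that $\deg(Y-Y')\geq1$, and write
\[
YH-Y'H'=(Y-Y')H+Y'(H-H').
\]
The degree of the first summand is greater than $m$ and less than $\deg Y'$. The second summand is zero or has degree at least $\deg Y'$. In both cases the sum has degree greater than $m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis gives $m\leq n/3$, so the notation above applies to $T$ and any $T'$ with $W(T')=W(T)$. Put $H=g_1+\cdots+g_d$ and $H'=g'_1+\cdots+g'_d$. Then $H$ has degree $m$, with leading coefficient $d$. By \eqref{eq:P},
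\[
D_d=X-X'\qquad\text{and}\qquad D_{d-1}=XH-X'H'.
\]
Lemma~\ref{lem:half} gives $\deg(XH-X'H')\leq m$ and
\[
\deg X'=n-dm\geq 2m>m+\deg(X-X').
\]
Hence $X=X'$ by Lemma~\ref{lem:cancel}. Now $X$ divides $D$, while $\deg X>m\geq\deg D$. Therefore $D=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For $b\geq2$ the two sequences are neither equal nor reverses of each other. Both have total weight $n=3b+3$ and labels $1$, $b$, $b+1$, $b+2$. Split the sum defining $W$ according to whether one given edge lies in $A$. Take the second edge of the first path and the third edge of the second path. Writing a path as its sequence of weights, we obtain in both cases
\[
W(1,b)\,W(1,b+1,b)+W(1,b+1,b+1,b).\qedhere
\]
\end{proof}

\section{Recognizing trees whose largest branches are tied}\label{sec:ties}

In this section we prove Theorem~\ref{thm:ties}, keeping the notation of Section~\ref{sec:main}.

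An ideal solution of the PTE problem amounts to two monic polynomials with only real roots that differ by a non-zero constant. By Rolle's theorem, neither of them can have a triple root. For part (a) we show that, when $z$ is large, $P$ and $P'$ behave like such a pair as polynomials in $x_m$.

\begin{proposition}\label{prop:triple}
If three of $B_1,\ldots,B_d$ are isomorphic as rooted weighted trees, then $D=0$.
\end{proposition}
\begin{proof}
Suppose that $D\neq0$. Give $x_1,\ldots,x_{m-1}$ real values for which $D$ remains a non-zero polynomial in $z$ and $x_m$. Let $J$ be the largest index such that $D_J\neq0$ after this substitution. Put $x_m=z^m(s-1)$, where $s$ is a complex variable with $|s|\leq1/2$, and let $z\to+\infty$ through real values.

By Lemma~\ref{lem:half}, $\deg D_J\geq1$ and $\deg D_j\leq m$ for all $j$. So for $j<J$ we have $D_jz^{mj}/(D_Jz^{mJ})\to0$. Also $g_i/z^m\to1$, $g'_i/z^m\to1$ and $X/z^{n-dm}\to1$. It follows that, uniformly in $s$,
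\[
\frac{D}{D_J\,z^{mJ}}\longrightarrow(s-1)^J\qquad\text{and}\qquad\frac{P}{z^n}\longrightarrow s^d .
\]
Thus, for large $z$, the function $f=P/D$ of $s$ is holomorphic on the disc $|s|<1/2$ and real on its real diameter. Moreover, $f$ multiplied by a non-zero number depending only on $z$ converges uniformly to $s^d/(s-1)^J$.

The derivative of this limit has a zero of order $d-1$ at $0$. Choose $0<\delta<1/2$ such that it has no other zero with $|s|\leq\delta$. By Hurwitz's theorem, for large $z$ the derivative $\dot f$ of $f$ with respect to $s$ has exactly $d-1$ zeros in $|s|<\delta$, counted with multiplicity.

For large $z$, the function $f-1=P'/D$ has the $d$ real zeros $s=1-g'_i/z^m$ in $(-\delta,\delta)$. Suppose that they take $k$ distinct values. Then $\dot f$ has $d-k$ zeros at these points, counted with multiplicity. By Rolle's theorem it has at least one zero in each of the $k-1$ gaps between them. This accounts for all $d-1$ zeros of $\dot f$ in the disc. Hence every zero of $\dot f$ in the disc at which $f\neq1$ is simple.

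However, if $B_1$, $B_2$ and $B_3$ are isomorphic, then $f$ has a zero of order at least three at $s=1-g_1/z^m\in(-\delta,\delta)$. At this point $f=0$ and $\dot f$ has a multiple zero, a contradiction.
\end{proof}

For part (b), all weights are $1$. We use a specialization that exposes the number of leaves in each branch, and we first check that it loses no information on rooted trees. A tilde denotes the substitution $x_1=1$, $x_2=-1$.

\begin{lemma}\label{lem:tilde}
The polynomial $\widetilde R_B$ determines the rooted tree $B$.
\end{lemma}
\begin{proof}
We have $\widetilde G_C=z+1$ if $|C|=1$, and $\widetilde G_C=z(z+1)$ if $|C|=2$. If $|C|\geq3$, then $\widetilde G_C$ is irreducible and involves $x_{|C|}$, by Lemma~\ref{lem:rooted}(ii). Let $n_1$ and $n_2$ be the numbers of components of sizes $1$ and $2$ left by deleting the root of $B$. Then
\[
\widetilde R_B=z^{1+n_2}(z+1)^{n_1+n_2}\prod_{C}\widetilde G_C,
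\]
where $C$ runs over the remaining components. So $\widetilde R_B$ determines $n_1$, $n_2$ and the multiset of the $\widetilde G_C$. We conclude by induction as in Lemma~\ref{lem:rooted}(iii).
\end{proof}

\begin{proposition}\label{prop:leaves}
Let $T$ and $T'$ be ordinary trees, and suppose that $T$ satisfies the hypotheses of Theorem~\ref{thm:ties}(b). Then $T$ and $T'$ are isomorphic.
\end{proposition}
\begin{proof}
The trees $T$ and $T'$ have the same labels, so in both of them every label other than $m$ is at most $m-3$. If $m\leq4$, this forces all largest branches to be isomorphic, contrary to the hypothesis. Hence $m\geq5$. The polynomials $X$, $X'$, $R_{B_i}$ and $R_{B'_i}$ involve no $x_j$ with $j>m-3$.

Let $l_i$ and $l'_i$ be the numbers of leaves of $T$ in $B_i$ and of $T'$ in $B'_i$. A subtree of $B_i$ that contains the root and has $m-1$ vertices omits one leaf. One with $m-2$ vertices omits either two leaves or a pendant path on two vertices. In the latter case its contribution to $R_{B_i}$ has the factor $x_1^2+x_2$, which vanishes under our specialization. Therefore
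\[
[z^m]\widetilde R_{B_i}=1,\qquad[z^{m-1}]\widetilde R_{B_i}=l_i,\qquad[z^{m-2}]\widetilde R_{B_i}=\binom{l_i}{2},
\]
and likewise for $B'_i$.

Let $Q(l)=\alpha+\beta l+\gamma\binom l2$ be any rational polynomial of degree at most two, and let $v$ be a new indeterminate. In $\widetilde D$, replace $x_m$, $x_{m-1}$, $x_{m-2}$ by $x_m+\alpha v$, $x_{m-1}+\beta v$, $x_{m-2}+\gamma v$. By \eqref{eq:unroot}, the result is
\begin{equation}\label{eq:Q}
\widetilde X\prod_{i=1}^d\bigl(\widetilde G_{B_i}+Q(l_i)v\bigr)-\widetilde X'\prod_{i=1}^d\bigl(\widetilde G_{B'_i}+Q(l'_i)v\bigr),
\end{equation}
and by Lemma~\ref{lem:half} it has degree at most $m$.

We first show that the $l_i$ and the $l'_i$ form the same multiset. For $1\leq p\leq d-1$ we have $n-pm>m$, so the coefficient of $v^pz^{n-pm}$ in \eqref{eq:Q} vanishes. This says that the $p$-th elementary symmetric functions of the $Q(l_i)$ and of the $Q(l'_i)$ agree. By Newton's identities,
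\[
\sum_i Q(l_i)^{d-1}=\sum_i Q(l'_i)^{d-1}.
\]
Take $Q(l)=(l-t)^2$ and let $t$ vary. We find that the $l_i$ and the $l'_i$ have the same power sums up to degree $2d-2\geq d$. The PTE problem has no solution of size $d$ and this degree, so after renumbering $l_i=l'_i$ for all $i$.

We now choose $Q$ so that $Q(l_i)\geq0$ for all $i$ and the set $I=\{i:Q(l_i)=0\}$ satisfies $2\leq|I|<d$. If the $l_i$ take at least three values, let $a$ and $b$ be the two smallest and put $Q(l)=(l-a)(l-b)$. Otherwise they take exactly two values. Since $d\geq3$, one of them, say $a$, occurs at least twice, and we put $Q(l)=(l-a)^2$. Define
\[
Y=\widetilde X\prod_{i\in I}\widetilde G_{B_i},\qquad H=\sum_{i\notin I}\frac{\widetilde G_{B_i}}{Q(l_i)},
\]
and define $Y'$ and $H'$ in the same way from $T'$. Then $\deg Y'>2m$, and $\deg H=m$ because $Q(l_i)>0$ for $i\notin I$.

Up to the non-zero factor $\prod_{i\notin I}Q(l_i)$, the coefficients of $v^{d-|I|}$ and $v^{d-|I|-1}$ in \eqref{eq:Q} are $Y-Y'$ and $YH-Y'H'$. Both have degree at most $m$, so Lemma~\ref{lem:cancel} gives $Y=Y'$. Then $Y$ divides $\widetilde D$ and has degree greater than $m$. Hence $\widetilde D=0$, and Lemma~\ref{lem:tilde} finishes the proof.
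\end{proof}

Propositions~\ref{prop:triple} and \ref{prop:leaves} prove the two parts of Theorem~\ref{thm:ties}.

\section{Recognizing a tree from two $U$-polynomials}\label{sec:two}

In this section all weights are $1$, and we prove Theorem~\ref{thm:two}. Let $a$ be an indeterminate, and let a bar denote the substitution $x_j=a$ for all $j$. The next lemma is a form of the theorem of Gordon and McMahon \cite{GM}; see also Chaudhary and Gordon \cite{CG}.

\begin{lemma}\label{lem:bar}
The polynomial $\overline R_B\in\mathbb Q[a,z]$ determines the rooted tree $B$.
\end{lemma}
\begin{proof}
For every rooted tree $C$, the polynomial $\overline G_C$ is monic and all its other coefficients are divisible by $a$. Its constant term is $\overline{U(C)}=a(1+a)^{|C|-1}$, which is non-zero and not divisible by $a^2$. By Eisenstein's criterion, $\overline G_C$ is irreducible. The proof of Lemma~\ref{lem:rooted}(iii) now applies unchanged.
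\end{proof}

The idea is to specialize the $x_j$ so that \eqref{eq:unroot} becomes a combination of just two evaluations of the rooted polynomial. Two $U$-polynomials are then enough to solve for them.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $\Delta=R_S-R_{S'}$, and put $F_C=R_C/z$ for $C\in\{A,B\}$. By Lemma~\ref{lem:rooted}(i), $R_{S\odot C}=R_SF_C$ and $R_{S'\odot C}=R_{S'}F_C$. So the hypothesis and \eqref{eq:unroot} give
\[
\sum_{j\geq1}x_j\,[z^j](\Delta F_C)=0\qquad\text{for }C\in\{A,B\}.
\]
Substitute $x_j=a+\varepsilon w^j$ for all $j$, where $\varepsilon$ and $w$ are new indeterminates. Write $\Delta(z)$ and $F_C(z)$ for the resulting polynomials over $\mathbb Q[a,\varepsilon,w]$. The two equations become
\[
a\,\Delta(1)F_C(1)+\varepsilon\,\Delta(w)F_C(w)=0\qquad\text{for }C\in\{A,B\}.
\]
Eliminating $\Delta(1)$, we obtain
\begin{equation}\label{eq:det}
\varepsilon\,\Delta(w)\,\bigl(F_A(w)F_B(1)-F_B(w)F_A(1)\bigr)=0 .
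\end{equation}

At $\varepsilon=0$, the last factor is $\overline F_A(w)\overline F_B(1)-\overline F_B(w)\overline F_A(1)$. The polynomials $\overline F_A$ and $\overline F_B$ are monic, and they are distinct by Lemma~\ref{lem:bar}. So they are not proportional over $\mathbb Q(a)$. Their values at $z=1$ are non-zero, since these values equal $1$ when $a=0$. Hence the last factor of \eqref{eq:det} is non-zero, and $\Delta(w)=0$ in $\mathbb Q[a,\varepsilon,w]$.

Setting $\varepsilon=0$ gives $\overline R_S(w)=\overline R_{S'}(w)$. By Lemma~\ref{lem:bar}, $S$ and $S'$ are isomorphic as rooted trees.
\end{proof}

\end{document}
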